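# Lyndon Interpolation above S4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the normal extensions of $\mathbf{S4}$ with Lyndon interpolation and those with uniform Lyndon interpolation: there are exactly 30 and 18, respectively. In particular, the eighteen logics in the Craig interpolation theorem of Santschi and Vooijs all have Lyndon interpolation, which was open for twelve of them, and their interpolants can be computed in single exponential time. The proofs combine type elimination with cluster refinement, and extend Visser's layered bisimulation argument to frames with proper final clusters.

## 1 Introduction

Maksimova proved that at most 37 normal extensions of $\mathbf{S4}$ have the Craig interpolation property (CIP); see [5]. Santschi and Vooijs [14] recently settled the last six candidates, showing that this bound is exact. Less is known about Lyndon interpolation, where the interpolant must also respect the polarities of atoms. Building on work of Maksimova [12, 13], Fitting [4] and Shimura [15], Kurahashi [10] decided this property for the logics of finite height. In infinite height, it is known for $\mathbf{S4}$, $\mathbf{S4.1}$ and $\mathbf{S4.1.2}$ [4, 12], for $\mathbf{S4.2}$ [11], and for $\mathbf{Grz}$ and $\mathbf{Grz.2}$ [13]. The last two logics even have uniform Lyndon interpolation [9, 10].

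For a formula $\varphi$, let $\operatorname{lit}(\varphi)$ consist of the literals $p$ such that $p$ occurs positively in $\varphi$ and the literals $\neg p$ such that $p$ occurs negatively. We call $\varphi$ a *$\sigma$-formula* if $\operatorname{lit}(\varphi)\subseteq\sigma$. A *Lyndon interpolant* for $\varphi\to\psi$ in a logic $L$ is a $(\operatorname{lit}(\varphi)\cap\operatorname{lit}(\psi))$-formula $\chi$ with $\varphi\to\chi\in L$ and $\chi\to\psi\in L$. If every implication in $L$ has one, then $L$ has the *Lyndon interpolation property* (LIP).

The logic $L$ has the *uniform Lyndon interpolation property* (ULIP) if for all $\varphi$ and $\sigma\subseteq\operatorname{lit}(\varphi)$ there is a $\sigma$-formula $\chi$ such that $\varphi\to\chi\in L$, and $\chi\to\psi\in L$ whenever $\varphi\to\psi\in L$ and $\operatorname{lit}(\varphi)\cap\operatorname{lit}(\psi)\subseteq\sigma$. Using atoms instead of literals in these two definitions gives the CIP and the *uniform interpolation property* (UIP). The ULIP implies the LIP and the UIP, and each of these implies the CIP.

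In Maksimova's notation, $\Gamma(\Lambda,m,n)$ is the logic of those finite frames for the least modal companion of the superintuitionistic logic $\Lambda$ whose final clusters have at most $m$ points and whose other clusters have at most $n$ points. Let $\mathbf{IPC}$ be intuitionistic logic and $\mathbf{KC}=\mathbf{IPC}+(\neg p\vee\neg\neg p)$. The main theorem of [14] gives the CIP for the eighteen logics
$$\Gamma(\Lambda,m,n),\qquad \Lambda\in\{\mathbf{IPC},\mathbf{KC}\},\quad m,n\in\{1,2,\omega\}.\tag{1}$$
The results above give the LIP when $(m,n)$ is $(\omega,\omega)$, $(1,\omega)$ or $(1,1)$. To our knowledge, the other twelve cases were open.

We prove that all logics in (1) have the LIP, and that they have the ULIP exactly when $n=1$. This completes the classification of both properties above $\mathbf{S4}$. Moreover, for an implication with $s$ subformulas we compute a Lyndon interpolant in time $2^{O(s)}$, which is optimal up to the constant in the exponent. For Craig interpolants, exponential upper bounds for $\mathbf{S4}$ and $\mathbf{Grz}$, and exponential lower bounds for all non-tabular extensions of $\mathbf{S4}$, are given by ten Cate, Kuijer and Wolter [3].

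Our arguments also determine the logics with the UIP, but we claim no priority for that part. The UIP holds for $\mathbf{Grz}$ [17], coincides with the CIP above $\mathbf{Grz}$ [13], and fails for $\mathbf{S4}$ [6]. Furthermore, Ghilardi and Zawadowski [7] described the extensions of $\mathbf{S4}$ that admit a model completion, a property closely tied to the deductive form of uniform interpolation; see [8].

**Method.** Santschi and Vooijs start from Smoryński's [16] model of inseparable sets. They use frame formulas to find a small *adequate* subset of each cluster, and move the rest of the cluster below that subset. We keep this last step, but obtain the initial frame by eliminating pairs of types, a method of computing interpolants used in [1, 2]. Polarities are handled by two valuations that are merged at the end, as in [9, 10].

The new ingredient is an enrichment of types, which we call *profiles*. A profile remembers which types can be reached without changing its modal information, provided that there are at most two. This is enough to find small adequate subsets without frame formulas, and there are only exponentially many profiles.

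For the ULIP, we use the witnessing technique of Visser [17], adapted to polarities by Kurahashi [9]. We build the final clusters separately, from clusters that match in the sense of [10].

**Outline.** Section 2 fixes notation and proves two elementary lemmata. Section 3 introduces profiles and the elimination procedure, and Section 4 turns the surviving pairs into a countermodel. Section 5 treats uniform interpolants. Section 6 contains the main theorem, the lower bound and the classification.

## 2 Preliminaries

**Basic notions.** The primitive connectives are $\top,\neg,\wedge,\Box$. We write $\operatorname{Sub}(\varphi)$ for the set of subformulas of $\varphi$, and call $|\varphi|:=|\operatorname{Sub}(\varphi)|$ the *size* of $\varphi$. Accordingly, algorithms represent formulas as directed acyclic graphs. The $\sigma$-formulas include $\top$ and $\bot$ and are closed under $\wedge,\vee,\Box,\Diamond$.

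In a preorder, $x$ *sees* $y$ if $x\preceq y$, and $x\prec y$ means that $x$ sees $y$ but not conversely. *Clusters* are the classes of points that see each other, and we use the same notation for them. A cluster is *final* if it sees no other cluster.

Until the end of Section 5, $\Gamma=\Gamma(\Lambda,m,n)$ is one of the logics in (1). By a *$\Gamma$-frame* we mean a finite preorder in which

- final clusters have at most $m$ points,
- non-final clusters have at most $n$ points, and
- if $\Lambda=\mathbf{KC}$, every point sees exactly one final cluster.

For finite preorders, the last condition is equivalent to confluence. A *$\Gamma$-model* is a model on a $\Gamma$-frame. The only fact about $\Gamma$ that we use is that it consists of the formulas valid on all $\Gamma$-frames [5, Theorem 3.24].

**Valuations and representatives.** The first lemma allows us to treat the two sides of an implication separately.

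**Lemma 2.1** (cf. [10, Section 2]). *Let $V_0,V_1$ be valuations on a frame $\mathfrak F$ such that, at each point, every literal in $\operatorname{lit}(\varphi_0)\cap\operatorname{lit}(\varphi_1)$ that is true under $V_0$ is true under $V_1$. If some point $w$ satisfies $\varphi_0$ under $V_0$ and refutes $\varphi_1$ under $V_1$, then $\varphi_0\to\varphi_1$ is not valid on $\mathfrak F$.*

*Proof.* At each point, collect the literals of $\operatorname{lit}(\varphi_0)$ true under $V_0$ and the literals of $\operatorname{lit}(\neg\varphi_1)$ true under $V_1$. A complementary pair among them would give a literal in $\operatorname{lit}(\varphi_0)\cap\operatorname{lit}(\varphi_1)$ that is true under $V_0$ and false under $V_1$. Hence some valuation $V$ makes the collected literals true at each point. A formula in negation normal form is monotone in its literals, so $w$ satisfies both $\varphi_0$ and $\neg\varphi_1$ under $V$. ∎

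The second lemma plays the role of the combinatorial step in the Main Lemma of [14].

**Lemma 2.2.** *Let $c\in\{1,2,\omega\}$, and let $f_0,f_1$ be functions on a non-empty finite set $K$, each taking at most $c$ values. Then there is $D\subseteq K$ with $1\le|D|\le c$ and $f_i[D]=f_i[K]$ for $i\in\{0,1\}$.*

*Proof.* If $c=\omega$, take $D=K$. If one function is constant, choose one representative for each value of the other. In the remaining case, $c=2$ and both functions take two values. Choose $x,y$ with $f_0(x)\ne f_0(y)$. If $f_1(x)\ne f_1(y)$, take $\{x,y\}$. Otherwise choose $z$ with $f_1(z)\ne f_1(x)=f_1(y)$, and pair it with whichever of $x,y$ has a different $f_0$-value. ∎

## 3 Profiles

In this section we define profiles and describe the procedure that searches for an interpolant.

Let $\Sigma$ be a finite subformula-closed set, and let $\Sigma^\Box$ be the set of its members of the form $\Box\psi$. A *type* is a set $t\subseteq\Sigma$ whose characteristic function respects $\top$, $\neg$ and $\wedge$ on $\Sigma$, and such that $\Box\psi\in t$ implies $\psi\in t$. We write $\mathrm{Ty}$ for the set of types. A type determines a truth value for every literal whose atom is in $\Sigma$.

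A *level* is a pair $(B,E)$ with $B\subseteq E\subseteq\Sigma^\Box$. Levels are partially ordered by
$$(B,E)\le(B',E')\iff B\subseteq B'\text{ and }E\supseteq E',\text{ with }E=E'\text{ if }\Lambda=\mathbf{KC}.$$
A level is *stable* if $B=E$. Stable levels are maximal, since $(B,E)\le(B',E')$ implies $B\subseteq B'\subseteq E'\subseteq E$.

**Definition 3.1** (Profile). A *$\Sigma$-profile* is a triple $a=(t_a,E_a,T_a)$ such that

- $t_a$ is a type and $\lambda(a):=(t_a\cap\Sigma^\Box,E_a)$ is a level, and
- $t_a\in T_a\subseteq\mathrm{Ty}$, where $|T_a|\le2$ or $T_a=\mathrm{Ty}$.

We write $a\sqsubseteq b$ if $\lambda(a)<\lambda(b)$, or if $\lambda(a)=\lambda(b)$ and $T_b\subseteq T_a$. This is a preorder, and we put ${\uparrow}a:=\{b\mid a\sqsubseteq b\}$. Finally, $\kappa(a):=m$ if $\lambda(a)$ is stable, and $\kappa(a):=n$ otherwise.

Given $t_a$, there are at most $|\mathrm{Ty}|+1$ choices for $T_a$. Hence there are at most $2^{3|\Sigma|+1}$ profiles.

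**Definition 3.2** (Demand). The *demands* of a profile $a$ are the following sets:

- (D1) $\{b\in{\uparrow}a\mid\psi\notin t_b\}$, for each $\Box\psi\in\Sigma\setminus t_a$;
- (D2) $\{b\in{\uparrow}a\mid\lambda(b)\text{ is stable}\}$;
- (D3) $\{b\in{\uparrow}a\mid\lambda(b)=\lambda(a)\text{ and }|T_b|\le\kappa(a)\}$.

For a point $x$ of a $\Gamma$-model, put
$$t(x):=\{\psi\in\Sigma\mid x\vDash\psi\},\qquad E(x):=\{\Box\psi\in\Sigma\mid x\vDash\Diamond\Box\psi\},$$
$$\lambda(x):=(t(x)\cap\Sigma^\Box,E(x)),\qquad T^\circ(x):=\{t(y)\mid x\preceq y,\ \lambda(y)=\lambda(x)\}.$$
Let $T(x):=T^\circ(x)$ if $|T^\circ(x)|\le2$, and $T(x):=\mathrm{Ty}$ otherwise. Then $\pi(x):=(t(x),E(x),T(x))$ is a profile.

**Lemma 3.3.** *Let $x$ be a point of a $\Gamma$-model.*

*(i) If $x\preceq y$, then $\pi(x)\sqsubseteq\pi(y)$.*

*(ii) For each demand $S$ of $\pi(x)$, there is $y\succeq x$ with $\pi(y)\in S$.*

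*Proof.* (i) Truth of $\Box\psi$ is preserved upwards and truth of $\Diamond\Box\psi$ downwards. In confluent frames the latter is also preserved upwards. Thus $\lambda(x)\le\lambda(y)$. If the levels are equal, then $T^\circ(y)\subseteq T^\circ(x)$, and hence $T(y)\subseteq T(x)$.

(ii) By (i), every $y\succeq x$ has its profile in ${\uparrow}\pi(x)$. The claim for (D1) is then immediate. For (D2), note that points of final clusters have stable levels.

For (D3), note that levels are constant on clusters. Let $C$ be maximal among the clusters of level $\lambda(x)$ seen by $x$, and let $y\in C$. By maximality, $|T^\circ(y)|\le|C|$. If $\lambda(x)$ is stable, then all successors of $y$ have this level, so $C$ is final. If $\lambda(x)$ is not stable, then $C$ is not final. In both cases $|C|\le\kappa(\pi(x))$. If this bound is $1$ or $2$, then $T(y)=T^\circ(y)$ satisfies it, and if it is $\omega$, there is nothing to prove. ∎

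For the rest of this section and the next, fix formulas $\varphi_0,\varphi_1$ and put
$$\Sigma_i:=\operatorname{Sub}(\varphi_i),\qquad\sigma:=\operatorname{lit}(\varphi_0)\cap\operatorname{lit}(\varphi_1).$$
Let $P_i$ be the set of $\Sigma_i$-profiles and $\pi_i(x)$ the $\Sigma_i$-profile of a point $x$. We write elements of $P_0\times P_1$ as $z=(z_0,z_1)$, and extend $\sqsubseteq$ to them componentwise.

**Construction 3.4** (Elimination). Starting with $Z:=P_0\times P_1$, we delete pairs from $Z$ one at a time, assigning a $\sigma$-formula $\chi_z$ to each deleted pair $z$. Once all pairs in $S_0\times S_1$ have been deleted, we write
$$\chi(S_0,S_1):=\bigvee_{a\in S_0}\bigwedge_{b\in S_1}\chi_{(a,b)}.$$
A pair $z\in Z$ may be deleted in the following cases.

- (E1) Some $\ell\in\sigma$ is true in $t_{z_0}$ and false in $t_{z_1}$. Put $\chi_z:=\ell$.
- (E2) Some demand $S$ of $z_0$ satisfies $(S\times{\uparrow}z_1)\cap Z=\emptyset$. Put $\chi_z:=\Diamond\chi(S,{\uparrow}z_1)$.
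- (E3) Some demand $S$ of $z_1$ satisfies $({\uparrow}z_0\times S)\cap Z=\emptyset$. Put $\chi_z:=\Box\chi({\uparrow}z_0,S)$.

The procedure stops when no pair can be deleted.

From now on, $Z$ denotes the set that remains. Every $z\in Z$ has the following properties.

- (Z1) Each $\ell\in\sigma$ that is true in $t_{z_0}$ is true in $t_{z_1}$.
- (Z2) For each $i\in\{0,1\}$ and each demand $S$ of $z_i$, there is $z'\in Z$ with $z\sqsubseteq z'$ and $z'_i\in S$.

Put $A_0:=\{a\in P_0\mid\varphi_0\in t_a\}$ and $A_1:=\{b\in P_1\mid\varphi_1\notin t_b\}$.

**Proposition 3.5.** *If $Z\cap(A_0\times A_1)=\emptyset$, then $\chi(A_0,A_1)$ is a Lyndon interpolant for $\varphi_0\to\varphi_1$ in $\Gamma$. It can be computed in time $2^{O(|\varphi_0|+|\varphi_1|)}$.*

*Proof.* Say that a formula *separates* $S_0\subseteq P_0$ from $S_1\subseteq P_1$ if, in every $\Gamma$-model, it is true at all $x$ with $\pi_0(x)\in S_0$ and false at all $x$ with $\pi_1(x)\in S_1$. If $\chi_{(a,b)}$ separates $\{a\}$ from $\{b\}$ for all $(a,b)\in S_0\times S_1$, then $\chi(S_0,S_1)$ separates $S_0$ from $S_1$.

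We show by induction on the order of deletion that $\chi_z$ separates $\{z_0\}$ from $\{z_1\}$. This is clear for (E1). For (E2), the formula $\delta:=\chi(S,{\uparrow}z_1)$ separates $S$ from ${\uparrow}z_1$ by the induction hypothesis. If $\pi_0(x)=z_0$, then $x\vDash\Diamond\delta$ by Lemma 3.3(ii). If $\pi_1(x)=z_1$, then every successor of $x$ refutes $\delta$ by Lemma 3.3(i). The case (E3) is dual.

Thus the $\sigma$-formula $\chi(A_0,A_1)$ separates $A_0$ from $A_1$. In $\Gamma$-models it is therefore true wherever $\varphi_0$ is true and false wherever $\varphi_1$ is false, so it is a Lyndon interpolant.

Let $s:=|\varphi_0|+|\varphi_1|$. There are $N\le2^{3s+2}$ pairs, and each profile has at most $s+2$ demands. Each of the at most $N$ deletions takes time polynomial in $N$ and $s$, and creates $O(N)$ new subformulas. The same holds for forming $\chi(A_0,A_1)$. ∎

## 4 Small Adequate Subsets

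We now show that a surviving pair in $A_0\times A_1$ yields a countermodel. Assume that $Z\ne\emptyset$, and define a preorder on $Z$ by
$$z\preceq z'\iff\lambda(z_0)\le\lambda(z'_0)\text{ and }\lambda(z_1)\le\lambda(z'_1).$$
Then $z\sqsubseteq z'$ implies $z\preceq z'$. A cluster $K$ of $\langle Z,\preceq\rangle$ consists of all pairs in $Z$ with two given levels, which we denote by $\lambda_i(K)=(B_i(K),E_i(K))$ for $i\in\{0,1\}$.

**Lemma 4.1.** *A cluster of $Z$ is final if and only if both its levels are stable. If $\Lambda=\mathbf{KC}$, then every point of $Z$ sees exactly one final cluster.*

*Proof.* Since stable levels are maximal, a cluster with two stable levels is final. Given $z\in Z$, apply (Z2) to the demand (D2) of the first component, and then to the demand (D2) of the second component of the resulting pair. The second step does not change the stable level obtained in the first. So $z$ sees a cluster with two stable levels, which proves the converse.

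If $\Lambda=\mathbf{KC}$, then $E_0$ and $E_1$ are constant along $\preceq$. As a stable level $(E,E)$ is determined by $E$, a point sees only one final cluster. ∎

The following notion is adapted from [14].

**Definition 4.2** (Adequate subset). A subset $D$ of a cluster $K$ is *adequate* if for all $i\in\{0,1\}$ and $\Box\psi\in\Sigma_i\setminus B_i(K)$, there is $z\in Z$ with $\psi\notin t_{z_i}$ such that $z\in D$ or $K\prec z$.

**Lemma 4.3** (Main Lemma). *Let $K$ be a cluster of $Z$. Put $c:=m$ if $K$ is final and $c:=n$ otherwise. Then $K$ has a non-empty adequate subset with at most $c$ elements.*

*Proof.* Call $i\in\{0,1\}$ *critical* if no $z\succ K$ satisfies $\lambda(z_i)=\lambda_i(K)$. We first show that
$$\kappa(z_i)=c\quad\text{for all }z\in K\text{ and all critical }i.\tag{2}$$
If $K$ is final, this follows from Lemma 4.1. Otherwise there is some $z'\succ K$, and $\lambda(z'_i)>\lambda_i(K)$ because $i$ is critical. So $\lambda_i(K)$ is not maximal, hence not stable, and (2) follows.

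Choose $w\in K$ with $|T_{w_0}|+|T_{w_1}|$ minimal, and let $K':=\{z\in K\mid w\sqsubseteq z\}$. For $z\in K'$ we have $T_{z_i}\subseteq T_{w_i}$ for both $i$, so minimality gives
$$t_{z_i}\in T_{z_i}=T_{w_i}.\tag{3}$$

Let $i$ be critical. By (2), applying (Z2) to the demand (D3) of $w_i$ gives $z\in Z$ with $w\sqsubseteq z$, $\lambda(z_i)=\lambda_i(K)$ and $|T_{z_i}|\le c$. Since $i$ is critical, $z$ is not strictly above $K$, so $z\in K'$. By (3), $|T_{w_i}|\le c$, and the map $z\mapsto t_{z_i}$ takes at most $c$ values on $K'$.

Let $f_i$ be this map if $i$ is critical, and a constant map on $K'$ otherwise. Lemma 2.2 gives $D\subseteq K'$ with $1\le|D|\le c$ and $f_i[D]=f_i[K']$ for both $i$. To check that $D$ is adequate, let $\Box\psi\in\Sigma_i\setminus B_i(K)$.

First, suppose that $i$ is not critical. Take $z\succ K$ with $\lambda(z_i)=\lambda_i(K)$. Then $\Box\psi\notin t_{z_i}$, so (Z2) and (D1) give $z'\succeq z\succ K$ with $\psi\notin t_{z'_i}$.

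Second, suppose that $i$ is critical. By (Z2) and (D1), there is $z\in Z$ with $w\sqsubseteq z$ and $\psi\notin t_{z_i}$. If $K\prec z$, we are done. Otherwise $z\in K'$, and some $z'\in D$ satisfies $t_{z'_i}=t_{z_i}$. ∎

**Proposition 4.4.** *If $Z\cap(A_0\times A_1)\ne\emptyset$, then $\varphi_0\to\varphi_1\notin\Gamma$.*

*Proof.* For each cluster $K$, choose $D_K$ as in the Main Lemma. Following [14], refine the preorder by letting $z\preceq^*z'$ if
$$z=z',\quad\text{or}\quad z\prec z',\quad\text{or}\quad z\in K\text{ and }z'\in D_K\text{ for some cluster }K.$$
This is a preorder contained in $\preceq$. Its clusters are the sets $D_K$ and the singletons $\{z\}$ with $z\in K\setminus D_K$. Its final clusters are exactly the $D_K$ with $K$ final, and $z\preceq^*D_K$ if and only if $z\preceq K$. By Lemmata 4.1 and 4.3, $\mathfrak F:=\langle Z,\preceq^*\rangle$ is a $\Gamma$-frame.

Put $V_i(p):=\{z\in Z\mid p\in t_{z_i}\}$. We claim that, for $\psi\in\Sigma_i$,
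$$\mathfrak F,V_i,z\vDash\psi\iff\psi\in t_{z_i}.$$
The proof is by induction on $\psi$, and the atomic and Boolean cases follow from the definitions. If $\Box\psi\in t_{z_i}$ and $z\preceq^*z'$, then $\Box\psi\in t_{z'_i}$ by the order on levels, so $\psi\in t_{z'_i}$. If $\Box\psi\notin t_{z_i}$, then adequacy gives $z'\succeq^*z$ with $\psi\notin t_{z'_i}$. This proves the claim.

A point of $Z\cap(A_0\times A_1)$ therefore satisfies $\varphi_0$ under $V_0$ and refutes $\varphi_1$ under $V_1$. By (Z1) and Lemma 2.1, $\varphi_0\to\varphi_1$ is not valid on $\mathfrak F$. ∎

*Remark 4.5.* The construction does not respect bounds on the height of frames. This is unavoidable, since seven logics of finite height have the CIP but not the LIP [10].

## 5 Uniform Interpolants

In this section we show that $\Gamma$ has the ULIP if $n=1$, and lacks the UIP otherwise.

Fix a finite set $\sigma$ of literals. For $d\in\mathbb N$, let $\Phi_d$ be a finite set of representatives, up to equivalence in $\mathbf K$, of the $\sigma$-formulas of modal depth at most $d$. For points $x$ and $y$ of $\Gamma$-models $\mathfrak M$ and $\mathfrak N$, write $x\Rightarrow_dy$ if every member of $\Phi_d$ true at $x$ is true at $y$. Clearly, $x\Rightarrow_{d+1}y$ implies $x\Rightarrow_dy$. Final clusters $C$ of $\mathfrak M$ and $D$ of $\mathfrak N$ *match* if the set $\{(u,v)\in C\times D\mid u\Rightarrow_0v\}$ projects onto both $C$ and $D$.

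**Lemma 5.1** (cf. [9, 10]).

*(i) Let $x\Rightarrow_{d+1}y$. For each $u\succeq x$ there is $v\succeq y$ with $u\Rightarrow_dv$, and for each $v\succeq y$ there is $u\succeq x$ with $u\Rightarrow_dv$.*

*(ii) Let $x\Rightarrow_3y$. Every final cluster seen by $x$ matches one seen by $y$, and every final cluster seen by $y$ is matched by one seen by $x$.*

*Proof.* (i) Given $u$, the formula $\Diamond\bigwedge\{\theta\in\Phi_d\mid u\vDash\theta\}$ is true at $x$, hence at $y$. This provides $v$. Given $v$, the formula $\Box\bigvee\{\theta\in\Phi_d\mid v\nvDash\theta\}$ is false at $y$, hence at $x$. This provides $u$.

(ii) Let $x$ see the final cluster $C$, and let $u\in C$. By (i), there is $v\succeq y$ with $u\Rightarrow_2v$. Choose $v'\succeq v$ in a final cluster $D$. By (i), there is $u'\in C$ with $u'\Rightarrow_1v'$. One more application of (i) shows that $C$ and $D$ match. The other half is symmetric. ∎

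**Lemma 5.2.** *Let $n=1$, let $\varphi$ have $h$ subformulas of the form $\Box\theta$, and let $\operatorname{lit}(\varphi)\cap\operatorname{lit}(\psi)\subseteq\sigma$. Suppose that $\mathfrak M,\mathfrak N$ are $\Gamma$-models with*
$$\mathfrak M,x_0\vDash\varphi,\qquad\mathfrak N,y_0\nvDash\psi,\qquad x_0\Rightarrow_{4h+4}y_0.$$
*Then $\varphi\to\psi\notin\Gamma$.*

*Proof.* We may assume that $\mathfrak M$ and $\mathfrak N$ are generated by $x_0$ and $y_0$. Let
$$\Theta:=\{\Box\theta,\ \Box(\theta\to\Box\theta)\mid\Box\theta\in\operatorname{Sub}(\varphi)\}.$$
For $x$ in $\mathfrak M$, let $H(x)$ be the set of members of $\Theta$ true at $x$, and put $d(x):=2|\Theta\setminus H(x)|+3$. Then $H$ is monotone, $3\le d(x)\le4h+3$, and
$$H(x)\subsetneq H(u)\quad\text{implies}\quad d(u)+1\le d(x)-1.\tag{4}$$

Call a pair $(x,y)$ *good* if $x\Rightarrow_{d(x)}y$ and it has a *witness*, that is, a pair $(x',y')$ with
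$$H(x')=H(x),\qquad y'\preceq y,\qquad x'\Rightarrow_{d(x)+1}y'.$$
If $x\Rightarrow_{d(x)+1}y$, then $(x,y)$ is good and is its own witness. In particular, $(x_0,y_0)$ is good.

For matching final clusters $C,D$, apply Lemma 2.2 to the two projections of $\{(u,v)\in C\times D\mid u\Rightarrow_0v\}$. This gives a subset $K_{C,D}$ with at most $m$ elements that still projects onto $C$ and $D$.

Let $W$ be the disjoint union of the set $G$ of good pairs and all the sets $K_{C,D}$. (A pair may thus have one copy in $G$ and another in some $K_{C,D}$.) Order $W$ as follows.

- A point of $K_{C,D}$ sees exactly the points of $K_{C,D}$.
- A point $(x,y)\in G$ sees $(u,v)\in K_{C,D}$ if $H(x)\subseteq H(u)$ and $y\preceq v$.
- A point $(x,y)\in G$ sees itself, and it sees another point $(u,v)\in G$ if $H(x)\subseteq H(u)$, $y\preceq v$, and at least one of $H(x)\ne H(u)$ and $y\prec v$ holds.

This is a preorder, and it is antisymmetric on $G$. Since $d(x)\ge3$, Lemma 5.1(ii) yields the following.

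(∗) Let $(x,y)\in G$. If $u\succeq x$ lies in a final cluster, then $(x,y)$ sees a point of some $K_{C,D}$ with first coordinate $u$. If $v\succeq y$ lies in a final cluster, then $(x,y)$ sees a point of some $K_{C,D}$ with second coordinate $v$.

Hence the final clusters of $W$ are the sets $K_{C,D}$, and all other clusters are singletons. If $\Lambda=\mathbf{KC}$, then $\mathfrak M$ and $\mathfrak N$ each have just one final cluster, and so does $W$. Thus $W$ is a $\Gamma$-frame. Define
$$V_0(p):=\{(x,y)\in W\mid x\vDash p\},\qquad V_1(p):=\{(x,y)\in W\mid y\vDash p\}.$$

*Claim 1. Under $V_1$, each $(x,y)\in W$ satisfies the same formulas as $y$.*

The second projection preserves order and the truth of atoms. It remains to check the back condition: if $y\preceq v$, then $(x,y)$ sees a point with second coordinate $v$. This is clear in $K_{C,D}$, so let $(x,y)\in G$. By reflexivity and (∗), we may assume that $v\ne y$ and that the cluster of $v$ is non-final. Since $n=1$, it follows that $y\prec v$.

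Let $(x',y')$ be a witness for $(x,y)$. As $y'\preceq v$, Lemma 5.1(i) gives $u\succeq x'$ with $u\Rightarrow_{d(x)}v$, and $H(x)=H(x')\subseteq H(u)$. If $H(u)=H(x)$, then $(u,v)$ is good with witness $(x',y')$. Otherwise it is good by (4). In both cases $(x,y)$ sees $(u,v)$.

*Claim 2. Under $V_0$, each $(x,y)\in W$ satisfies the same subformulas of $\varphi$ as $x$.*

We use induction, in which only the case $\Box\theta$ needs an argument. If $x\vDash\Box\theta$ and $(x,y)$ sees $(u,v)$, then $\Box\theta\in H(x)\subseteq H(u)$, so $u\vDash\theta$.

Suppose that $x\nvDash\Box\theta$. We need a successor $(u,v)$ of $(x,y)$ with $u\nvDash\theta$. This is clear in $K_{C,D}$, and also if $x\nvDash\theta$. So let $(x,y)\in G$ and $x\vDash\theta$, and note that then $x\nvDash\Box(\theta\to\Box\theta)$. By finiteness, there is $u\succeq x$ that refutes $\theta$ while all $u'\succ u$ satisfy $\theta$. If $u$ lies in a final cluster, apply (∗). Otherwise $\{u\}$ is a cluster, so $u\vDash\Box(\theta\to\Box\theta)$ and $H(x)\subsetneq H(u)$. Lemma 5.1(i) gives $v\succeq y$ with $u\Rightarrow_{d(x)-1}v$. By (4), $(u,v)$ is good, and $(x,y)$ sees it.

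By the two claims, $(x_0,y_0)\in G$ satisfies $\varphi$ under $V_0$ and refutes $\psi$ under $V_1$. Since $x\Rightarrow_0y$ for all $(x,y)\in W$, Lemma 2.1 shows that $\varphi\to\psi$ is not valid on $W$. ∎

**Proposition 5.3.** *If $n=1$, then $\Gamma$ has the ULIP. The uniform interpolants of $\varphi$ can be chosen of modal depth at most $4|\varphi|+4$.*

*Proof.* Given $\varphi$ and $\sigma\subseteq\operatorname{lit}(\varphi)$, put $d:=4|\varphi|+4$ and
$$\chi:=\bigwedge\{\theta\in\Phi_d\mid\varphi\to\theta\in\Gamma\}.$$
Then $\varphi\to\chi\in\Gamma$. Suppose that $\operatorname{lit}(\varphi)\cap\operatorname{lit}(\psi)\subseteq\sigma$ and $\chi\to\psi\notin\Gamma$. Take a point $y_0$ of a $\Gamma$-model satisfying $\chi\wedge\neg\psi$, and let $\delta:=\bigvee\{\theta\in\Phi_d\mid y_0\nvDash\theta\}$. This formula is equivalent to a member of $\Phi_d$ and is false at $y_0$. As $y_0\vDash\chi$, we get $\varphi\to\delta\notin\Gamma$. So some point $x_0$ of a $\Gamma$-model satisfies $\varphi\wedge\neg\delta$. Then $x_0\Rightarrow_dy_0$, and $\varphi\to\psi\notin\Gamma$ by Lemma 5.2. ∎

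For the converse, we check that the counterexample of Ghilardi and Zawadowski [6] for $\mathbf{S4}$, in a slightly modified form, needs only one non-final cluster with two points.

**Proposition 5.4.** *If $n\in\{2,\omega\}$, then $\Gamma$ lacks the UIP.*

*Proof.* Put
$$\varphi:=p\wedge\Box\bigl(p\to(\Diamond(p\wedge q)\wedge\Diamond(p\wedge\neg q))\bigr),$$
$$\alpha_0:=\top,\qquad\alpha_{j+1}:=\Diamond(q\wedge\Diamond(\neg q\wedge\alpha_j)).$$
Then $\varphi\to\alpha_j\in\mathbf{S4}$ for all $j$. The UIP would give a formula $\chi$ in the atom $q$ with $\varphi\to\chi\in\Gamma$ and $\chi\to\alpha_j\in\Gamma$ for all $j$.

Consider the model on $\mathbb N$ in which $i$ sees $j$ when $j\le i$, and $q$ holds at the even numbers. The set of boxed subformulas of $\chi$ true at $i$ can only shrink as $i$ grows, so it is the same at $r-1$ and $r$ for some $r\ge2$. Let $\mathfrak M$ be the submodel on $\{0,\dots,r\}$, and obtain $\mathfrak M'$ by letting $r-1$ also see $r$. Both are $\Gamma$-models. By induction and the choice of $r$, each subformula of $\chi$ holds at the same points in both.

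Making $p$ true exactly on $\{r-1,r\}$ makes $\varphi$ true at $r$ in $\mathfrak M'$. Hence $\chi$ holds at $r$ in $\mathfrak M'$, and therefore in $\mathfrak M$. But $\alpha_{r+1}$ fails at $r$ in the finite chain $\mathfrak M$, a contradiction. ∎

## 6 Main Theorem

We can now collect the results of the preceding sections.

**Theorem 6.1** (Main Theorem). *Let $\Gamma=\Gamma(\Lambda,m,n)$, where $\Lambda\in\{\mathbf{IPC},\mathbf{KC}\}$ and $m,n\in\{1,2,\omega\}$.*

*(i) $\Gamma$ has the Lyndon interpolation property. A Lyndon interpolant for $\varphi_0\to\varphi_1\in\Gamma$ can be computed in time $2^{O(|\varphi_0|+|\varphi_1|)}$.*

*(ii) If $n=1$, then $\Gamma$ has the uniform Lyndon interpolation property. Otherwise it lacks even the uniform interpolation property.*

*Proof.* If $\varphi_0\to\varphi_1\in\Gamma$, then $Z\cap(A_0\times A_1)=\emptyset$ by Proposition 4.4, so Proposition 3.5 gives (i). Part (ii) combines Propositions 5.3 and 5.4. ∎

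The lower bound in [3] is stated for implications of size polynomial in $k$ whose interpolants have size at least $2^k$. For the logics in (1), implications of linear size suffice, so the bound in (i) is optimal up to the constant in the exponent.

**Proposition 6.2.** *There are implications $\varphi_k\to\psi_k\in\mathbf{S4}$ of size $O(k)$ such that, in each logic in (1), all their Craig interpolants have size at least $2^k$.*

*Proof.* For $k\ge1$, let
$$\varphi_k:=e_0\wedge\Box(e_k\to r)\wedge\bigwedge_{i=1}^k\Box\Bigl(e_{i-1}\to\bigwedge_{\ell\in\{p_i,\neg p_i\}}\Diamond\bigl(e_i\wedge\Box(e_k\to\ell)\bigr)\Bigr),$$
$$\psi_k:=\Bigl(\bigwedge_{i=1}^k(\Box q_i\vee\Box\neg q_i)\Bigr)\to\Diamond\Bigl(r\wedge\bigwedge_{i=1}^k(p_i\leftrightarrow q_i)\Bigr).$$
A point satisfying $\varphi_k$ sees an $r$-point with any prescribed values of $p_1,\dots,p_k$. Hence $\varphi_k\to\psi_k\in\mathbf{S4}$. Let $\chi$ be a Craig interpolant in one of the logics in (1). Every finite poset with a greatest element is a frame for that logic.

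For $A\subseteq U:=\{0,1\}^k$, let $\mathfrak N_A$ consist of a root, the antichain $A$ above it, and a top point. Let $r$ hold exactly on $A$, and $p_i$ exactly at the $a\in A$ with $a_i=1$.

Obtain $\mathfrak M$ from $\mathfrak N_U$ by replacing the root with a disjoint copy of the tree of binary words of length at most $k$, ordered by extension. Words of length less than $k$ also see all of $U$ and the top, and refute $r$ and the $p_i$. Words of length $k$ see only themselves and the top, and take their values for $r$ and the $p_i$ from the corresponding points of $U$. Let $e_i$ hold exactly at the tree points of length $i$.

The root of $\mathfrak M$ satisfies $\varphi_k$, and hence $\chi$. Collapsing the short words to one point and identifying the leaves with their counterparts in $U$ gives a p-morphism onto $\mathfrak N_U$ that preserves $r$ and the $p_i$. So $\chi$ holds at the root of $\mathfrak N_U$.

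For each $\Box\theta\in\operatorname{Sub}(\chi)$ such that $\theta$ fails at some point of $U$ in $\mathfrak N_U$, choose one such point. Let $A$ be the set of chosen points, so that $|A|\le|\chi|$. By induction on subformulas, $\chi$ holds at the root of $\mathfrak N_A$. If some $a\in U$ were missing from $A$, then giving each $q_i$ the constant value $a_i$ would refute $\psi_k$ at that root. Hence $A=U$ and $|\chi|\ge2^k$. ∎

To state the classification, write $\mathbf{Fm}$ for the inconsistent logic and $\mathbf{CPC}$ for classical logic, and put
$$\begin{aligned}
\mathbf{LP}_2&:=\mathbf{IPC}+p\vee(p\to(q\vee\neg q)),\\
\mathbf{LV}&:=\mathbf{LP}_2+(p\to q)\vee(q\to p)\vee(p\leftrightarrow\neg q),\\
\mathbf{LS}&:=\mathbf{LP}_2+\neg p\vee\neg\neg p.
\end{aligned}$$
We use two known results.

(a) The normal extensions of $\mathbf{S4}$ with the CIP are $\mathbf{Fm}$, the logics in (1), and the eighteen logics of finite height
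$$\Gamma(\Lambda,m,1),\quad\Gamma(\Lambda,1,m),\quad\Gamma(\mathbf{CPC},m,0),$$
where $\Lambda\in\{\mathbf{LP}_2,\mathbf{LV},\mathbf{LS}\}$ and $m\in\{1,2,\omega\}$; see [5, Theorem 8.45] and [14].

(b) These eighteen logics of finite height are locally tabular. Exactly eleven of them have the LIP, namely the nine logics $\Gamma(\Lambda,m,1)$ together with $\Gamma(\mathbf{CPC},1,0)$ and $\Gamma(\mathbf{CPC},\omega,0)$. All eleven have the ULIP [10].

**Corollary 6.3.** *Exactly 30 normal extensions of $\mathbf{S4}$ have the LIP, exactly 18 have the ULIP, and exactly 25 have the UIP. More precisely:*

*(i) The logics with the LIP are*
$$\begin{aligned}
&\mathbf{Fm};\\
&\Gamma(\Lambda,m,n),&&\Lambda\in\{\mathbf{IPC},\mathbf{KC}\},\ m,n\in\{1,2,\omega\};\\
&\Gamma(\Lambda,m,1),&&\Lambda\in\{\mathbf{LP}_2,\mathbf{LV},\mathbf{LS}\},\ m\in\{1,2,\omega\};\\
&\Gamma(\mathbf{CPC},m,0),&&m\in\{1,\omega\}.
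\end{aligned}$$

*(ii) The logics with the ULIP are those in (i), except for the twelve logics*
$$\Gamma(\Lambda,m,n),\qquad\Lambda\in\{\mathbf{IPC},\mathbf{KC}\},\ m\in\{1,2,\omega\},\ n\in\{2,\omega\}.$$

*(iii) The logics with the UIP are those with the CIP, except for the same twelve logics.*

*In particular, a normal extension of $\mathbf{S4}$ has the ULIP if and only if it has both the LIP and the UIP.*

*Proof.* Each property implies the CIP, so only the 37 logics in (a) need to be considered. The inconsistent logic has all three properties, and Theorem 6.1 decides them for the logics in (1). In finite height, (b) decides the LIP and the ULIP. Finally, a locally tabular logic with the CIP has the UIP: take the conjunction of the finitely many non-equivalent consequences of $\varphi$ in the retained atoms. The totals are $1+18+11=30$, $1+6+11=18$ and $1+6+18=25$. ∎

**Declaration on AI.** The proofs and the text of this paper were produced by an AI model.
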